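\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\gen}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Harris type theorems for diffusions with rates of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast the transition kernels of a diffusion
$$dX_t\ =\ b(X_t)\,dt+dB_t$$
contract in Kantorovich distances. Assuming only a one-sided Lipschitz bound and a geometric drift condition, we obtain an explicit rate which, as a function of these data, is optimal up to a factor $7$. This removes the growth condition from the Harris type theorem of Eberle, Guillin and Zimmer. For monotone drifts we then replace the diameter of the recurrent set by the concentration scale of the invariant measure. The key step extends E.~Milman's equivalence between concentration and the Poincar\'e inequality to non-reversible diffusions. Finally, for every convex potential we construct metrics that contract, with prefactor one, at any rate below half the spectral gap. This is optimal up to a factor $2$ for each individual potential.
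\end{abstract}

\section{Introduction}

Let $(p_t)$ be the transition function of a diffusion process on $\R^d$ solving
\begin{equation}\label{sde}
dX_t\ =\ b(X_t)\,dt+dB_t ,
\end{equation}
with a Brownian motion $(B_t)$ and a locally Lipschitz drift $b$. The drift need not be a gradient, so the invariant measure is in general unknown.

Harris' theorem derives geometric ergodicity from a Lyapunov function and a minorization condition \cite{MT}. Hairer, Mattingly and Scheutzow \cite{HM,HMS} recast it as a contraction in a Kantorovich distance. For \eqref{sde}, Eberle, Guillin and Zimmer \cite{EGZ} made this contraction explicit by using reflection coupling \cite{LR} and concave distance functions \cite{CW,E}. They prove two theorems, one for an additive and one for a multiplicative distance. Each needs a growth condition on the Lyapunov function, and each pays for it in the rate. Later extensions to more general processes include \cite{HMW,W23,DG}.

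Two questions are left open by these results. The first is which rate a one-sided Lipschitz bound and a Lyapunov function guarantee on their own. The second is whether a Kantorovich contraction can capture the true rate in high dimension. A test case from \cite[Remark 2.2]{EGZ} is the measure with density proportional to $e^{-|x|}$. Its spectral gap is of order $d^{-1}$, while the two theorems in \cite{EGZ} give $d^{-2}\log^{-2}d$ and $d^{-3}$. As explained there, an argument that only sees the diameter of a recurrent set cannot do better than $d^{-2}$.

We answer the first question up to a universal constant, with one theorem that covers both types of distance. We answer the second question affirmatively for all convex potentials, and obtain the order $d^{-1}$ in the test case. For monotone drifts that are not gradients, we prove a dimension-free Poincar\'e inequality for the invariant measure. It yields a contraction, after an explicit waiting time, at a rate that does not involve the diameter.

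The results are stated in Section \ref{sec:main} and compared with earlier work in Section \ref{sec:disc}, where we also say what remains open. Section \ref{sec:coup} collects the couplings, and Section \ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

We write $\gen=\frac12\Delta+\ip{b}{\nabla}$. The following are the two basic hypotheses of \cite{EGZ}.

\begin{ass}[One-sided Lipschitz condition]\label{A1}
For all $x\ne y$,
$$\ip{x-y}{b(x)-b(y)}\ \le\ \kappa(|x-y|)\,|x-y|^2,$$
where $\kappa:(0,\infty)\to[0,\infty)$ is continuous and $\int_0^1r\kappa(r)\,dr<\infty$.
\end{ass}

\begin{ass}[Geometric drift condition]\label{A2}
We have $\gen V\le C-\lambda V$ for some constants $C,\lambda\in(0,\infty)$ and some non-negative $V\in C^2(\R^d)$ that tends to infinity at infinity.
\end{ass}

Under Assumption \ref{A2} the process does not explode. It has a unique invariant probability measure $\pi$, and $\pi(V)\le C/\lambda$. A measurable function $\rho:\R^d\times\R^d\to[0,\infty)$ is called a \emph{cost}, and $\W_\rho(\mu,\nu)$ is the infimum of $E[\rho(X,Y)]$ over all $X\sim\mu$, $Y\sim\nu$. We say that $\rho$ \emph{contracts at rate $c$} if
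\begin{equation}\label{contr}
\W_\rho(\mu p_t,\nu p_t)\ \le\ e^{-ct}\,\W_\rho(\mu,\nu)
\end{equation}
for all $t\ge0$ and all probability measures $\mu,\nu$. Our upper bounds on rates use \eqref{contr} only for Dirac measures.

\subsection{Contraction without growth conditions: First main result}\label{sec:first}

As in \cite{EGZ}, let
$$R=\sup\{|x-y|:\ V(x)+V(y)\le4C/\lambda\},$$
$$\varphi(r)=\exp\Big(-\frac12\int_0^rs\kappa(s)\,ds\Big),\qquad \Phi(r)=\int_0^r\varphi(s)\,ds .$$
At a minimum point of $V$ we have $\gen V\ge0$, so $\min V\le C/\lambda$ and $0<R<\infty$. We set
\begin{equation}\label{beta}
\beta(r)^{-1}=\int_0^r\frac{\Phi(s)}{\varphi(s)}\,ds,\qquad \beta=\beta(R),\qquad
f(r)=\beta\int_0^{r\wedge R}\varphi(s)\int_s^R\frac{du}{\varphi(u)}\,ds .
\end{equation}
The function $f$ is concave and non-decreasing, and it equals $1$ on $[R,\infty)$. For $Q\in(0,\infty)$ let
$$g_Q(r)=\frac{\int_0^rf'(s)e^{-Qs}\,ds}{\int_0^Rf'(s)e^{-Qs}\,ds},\qquad\text{and let}\quad g_\infty(r)=1_{r>0}.$$
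Our costs are
\begin{equation}\label{rhoQ}
\rho_Q(x,y)\ =\ f(|x-y|)+\epsilon\,g_Q(|x-y|)\,\big(V(x)+V(y)\big),\qquad \epsilon=\frac{\beta}{2C}.
\end{equation}

\begin{thm}[Contraction rates for additive and multiplicative costs]\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, and put
\begin{equation}\label{rate}
c\ =\ \Big(\frac1\beta+\frac2\lambda\Big)^{-1}.
\end{equation}
\begin{itemize}
\item[(i)] The additive metric $\rho_\infty$ contracts at rate $c$.
\item[(ii)] If $|\nabla V|\le QV$ for some $Q\in(0,\infty)$, then $\rho_Q$ contracts at the same rate $c$. It is equivalent to a multiplicative cost:
\begin{equation}\label{equiv}
1\ \le\ \frac{\rho_Q(x,y)}{f(|x-y|)\,(1+\epsilon V(x)+\epsilon V(y))}\ \le\ 1+QR\qquad\text{for }x\ne y.
\end{equation}
\end{itemize}
\end{thm}

Thus $Q$ affects the shape of the cost but not the rate. The next result shows that no other choice of coupling or cost can improve \eqref{rate} by more than a constant. It applies in particular to every constant $\kappa\ge0$.

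\begin{thm}[Optimality]\label{T2}
Let $\kappa\ge0$ be bounded with $r\mapsto r\kappa(r)$ concave, and let $\lambda,R_0\in(0,\infty)$. In dimension one there are a Lipschitz drift $b$ and a function $V\ge1/2$ with $\sup|V'|/V<\infty$ that satisfy Assumptions \ref{A1} and \ref{A2} with these $\kappa,\lambda$ and with $R\le R_0$, and that have the following property. If a cost $\rho$ satisfies
\begin{equation}\label{class}
A^{-1}(1\wedge|x-y|)\,(V(x)+V(y))\ \le\ \rho(x,y)\ \le\ A\,(V(x)+V(y))
\end{equation}
for some $A<\infty$, and contracts at rate $c'$, then
$$c'\ \le\ \min\{\lambda,5\beta(R_0)\}\ \le\ 7\,\Big(\frac1{\beta(R_0)}+\frac2\lambda\Big)^{-1}.$$
\end{thm}

Condition \eqref{class} holds for the costs \eqref{rhoQ} and for both distances used in \cite{EGZ}.

\subsection{Dimension-free rates for monotone drifts: Second main result}\label{sec:second}

By Theorem \ref{T2}, a better rate requires more information than the diameter $R$. We now consider the case $\kappa=0$.

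\begin{ass}[Monotone drift]\label{A3}
We have $\ip{x-y}{b(x)-b(y)}\le0$ for all $x,y$, and $(p_t)$ has an invariant probability measure $\pi$.
\end{ass}

Monotonicity excludes explosion, and $\pi$ is absolutely continuous by Girsanov's theorem. We measure the size of $\pi$ by Gromov's separation distance
$$D\ =\ \sup\{\dist(A,A'):\ \pi(A)\ge1/4,\ \pi(A')\ge1/4\}\ \in\ (0,\infty).$$
It can be much smaller than the diameter of any set of mass $1/2$. For example, it is bounded independently of $d$ for the standard Gaussian measure. Let
$$\gamma\ =\ \inf_h\ \frac{\frac12\int|\nabla h|^2\,d\pi}{\Var_\pi(h)},$$
where $h$ ranges over the non-constant bounded Lipschitz functions. In the reversible case, $\gamma$ is the spectral gap of $\gen$. For a signed measure $\eta$ and a weight $w$ we write $\|\eta\|_w=\int w\,d|\eta|$.

\begin{thm}[Harris theorem with concentration in place of diameter]\label{T3}
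Let Assumption \ref{A3} hold.
\begin{itemize}
\item[(i)] The invariant measure satisfies a Poincar\'e inequality, with
\begin{equation}\label{gap}
\frac1{968\,D^2}\ \le\ \gamma\ \le\ \frac2{D^2}.
\end{equation}
Moreover, $D^2\le8\tr\Cov(\pi)$, and $\Var_\pi(p_th)\le e^{-2\gamma t}\Var_\pi(h)$ for all $h\in L^2(\pi)$ and $t\ge0$.
\item[(ii)] Let Assumption \ref{A2} hold as well, and put $\bar V=1+\lambda V/C$. Then $D\le R$. For $0<c\le\min\{\gamma,\lambda/2\}$, all $t\ge0$ and all probability measures $\mu,\nu$,
\begin{equation}\label{Vnorm}
\|\mu p_t-\nu p_t\|_{\bar V}\ \le\ 11\,e^{R\sqrt{2c}}\;e^{-ct}\,\|\mu-\nu\|_{\bar V}.
\end{equation}
\end{itemize}
\end{thm}

The norm in \eqref{Vnorm} is the Kantorovich distance for the metric $(\bar V(x)+\bar V(y))1_{x\ne y}$, see \cite[Lemma 2.1]{HM}. The rate is of order $\min\{\lambda,D^{-2}\}$, compared with $\min\{\lambda,R^{-2}\}$ in Theorem \ref{T1}. The diameter now only determines a waiting time of order $R/\sqrt c$.

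\subsection{Contraction at the order of the spectral gap: Third main result}\label{sec:third}

For gradient drifts the waiting time can be absorbed into the metric. Suppose that $b=-\frac12\nabla U$, where $U$ is convex and $\pi=e^{-U}dx$ is a probability measure. Then Assumption \ref{A3} holds. Let $X^x_t$, $x\in\R^d$, be the solutions of \eqref{sde} with $X_0^x=x$, all driven by the same Brownian motion. Define
\begin{equation}\label{dc}
d_c(x,y)^2\ =\ |x-y|^2+2c\int_0^\infty e^{2ct}\,E|X^x_t-X^y_t|^2\,dt ,
\end{equation}
$$m(x)^2=\int|x-z|^2\,\pi(dz),\qquad M(x,y)=\sqrt d\,\exp\big(\sqrt{2\gamma}\,\max\{m(x),m(y)\}\big).$$
We call a cost \emph{admissible} if it is integrable with respect to $\pi\otimes\pi$ and bounded below by a positive multiple of $1\wedge|x-y|$. Let $c^*$ be the supremum of all rates at which some admissible cost contracts.

\begin{thm}[Contraction rates for convex potentials]\label{T4}
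In this setting, for all $x,y\in\R^d$ and $t\ge0$,
\begin{equation}\label{sync}
E|X^x_t-X^y_t|^2\ \le\ |x-y|^2\,\min\{1,\ M(x,y)\,e^{-\gamma t}\}.
\end{equation}
For every $c\in(0,\gamma/2)$, the function $d_c$ is an admissible metric with
\begin{equation}\label{dcbound}
|x-y|^2\ \le\ d_c(x,y)^2\ \le\ \frac{\gamma}{\gamma-2c}\,M(x,y)\,|x-y|^2 .
\end{equation}
The metric $d_c$ contracts at rate $c$, and $d_c^2$ contracts at rate $2c$. Furthermore,
\begin{equation}\label{cstar}
\gamma/2\ \le\ c^*\ \le\ \gamma .
\end{equation}
\end{thm}

The Kannan--Lov\'asz--Simonovits conjecture has been settled in recent preprints. By \cite[Theorem 1.1]{BKL}, see also \cite{BK}, there is a universal constant $K_0$ such that every log-concave $\pi$ satisfies
$$\|\Cov(\pi)\|_{\rm op}\ \le\ \frac1{2\gamma}\ \le\ K_0\,\|\Cov(\pi)\|_{\rm op}.$$
We use this result only for the following immediate consequence of \eqref{cstar}.

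\begin{cor}[The best rate is determined by the covariance]
For every convex potential,
$$\frac1{4K_0\,\|\Cov(\pi)\|_{\rm op}}\ \le\ c^*\ \le\ \frac1{2\,\|\Cov(\pi)\|_{\rm op}}.$$
\end{cor}

\begin{exa}[Exponential tails]\label{ex}
Let $d\ge2$ and $U(x)=\sqrt{1+|x|^2}+\mathrm{const}$. This is the test case from the introduction, smoothed at the origin so that $b$ is Lipschitz. Put $w=\sqrt{d^2+|x|^2}$ and $V=e^{w/d}$. Then
$$\frac{\gen V}{V}\ \le\ \frac1{2d}\Big(\frac dw+\frac1d-\frac{|x|^2}{w^2}\Big).$$
Distinguishing $|x|\ge8d$ from $|x|<8d$, we get Assumption \ref{A2} with $\lambda=1/(6d)$ and $C=e^9/d$. Hence $R\le26d$, and we can take $\kappa=0$ and $Q=1/d$. Theorem \ref{T1} gives a rate $\Omega(d^{-2})$ for both types of cost. The density of $\pi$ is within a constant factor of the normalized density $e^{-|x|}$, so $\gamma=\Theta(d^{-1})$ by \cite{Bob}. Theorems \ref{T3} and \ref{T4} therefore give the true order $d^{-1}$.
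\end{exa}

\section{Discussion}\label{sec:disc}

\subsection{Comparison to earlier Harris type theorems}

Theorem 2.1 of \cite{EGZ} assumes a lower bound on the growth of $V$. Its rate involves $\beta(R_2)$, for a radius $R_2\ge R$ determined by that bound, and a further constant $\alpha$. Theorem 2.2 of \cite{EGZ} assumes $|\nabla V|\le QV$. Its rate again involves a larger radius, deteriorates with $Q$, and contains the product of $\lambda$ with a quantity of the same type as $\beta$.

Both rates are at most $\frac12\min\{\beta,\lambda\}$, and hence at most $3/2$ times \eqref{rate}. In the other direction there is no bound on the ratio. For constant $\kappa>0$, for instance, $\beta(r)$ decays like $e^{-\kappa r^2/4}$ up to polynomial factors, so enlarging the radius is exponentially costly.

Wang \cite{W23} extends the multiplicative theorem to non-constant diffusion coefficients and McKean--Vlasov equations. His rate also depends on $\nabla V$. Del Moral and Gerber \cite{DG} treat general Markov kernels and take a local contraction constant as input. According to \cite{EGZ}, localized versions of the hypotheses appear in Zimmer's thesis, which we have not consulted.

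The proof of Theorem \ref{T1} follows the method of \cite{EGZ}. The function $f$ is a normalized mean hitting time for the one-dimensional comparison process reflected at $R$. Comparison functions with these boundary conditions are used in \cite{CW,W23}. Part (i) only requires a different balancing of the terms. The additional idea in part (ii) is the second profile $g_Q$, which cancels the covariation term without affecting the rate.

\subsection{Relation to functional inequalities}

For log-concave measures, \eqref{gap} is, up to the constants, a theorem of E.~Milman \cite{Mil}. His proof rests on the concavity of the isoperimetric profile, and another proof uses $L^1$ transport, see \cite{KL}. Both start from the convexity of the potential, which Assumption \ref{A3} does not provide. The semigroup arguments of Ledoux \cite{Led} start from exponential or stronger concentration.

Like Ledoux, we use the local Gaussian inequalities of Bakry and Ledoux \cite{BL}. The new step is a maximum principle over all Borel sets, which needs concentration at the single level $1/4$ only. In the reversible case it gives a short proof of Milman's theorem.

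For non-gradient drifts, Poincar\'e and logarithmic Sobolev inequalities have been obtained when the drift is strictly contractive at large distances \cite{Mon,MW}. That hypothesis excludes exponential tails. We are not aware of an earlier Poincar\'e inequality under Assumption \ref{A3} alone, even with the diameter $R$ in place of $D$.

\subsection{Efficiency of couplings}

It is classical that coupling rates bound the spectral gap from below \cite{CW}, and this is the upper bound in \eqref{cstar}. Markovian couplings need not attain the gap \cite{BuK}. Estimate \eqref{sync} shows that for convex potentials, synchronous coupling loses at most a factor $2$, in every dimension.

The proof uses the standard intertwining of $\nabla p_t$ with a Feynman--Kac semigroup on vector fields, and a Hodge decomposition. Inequality \eqref{oneform} below is a weighted analogue of an eigenvalue comparison for forms on convex domains \cite{GS}. Related decompositions of tensor fields appear in \cite{BK}.

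\subsection{Open problems}

The statement one would like to have is that for \emph{every} monotone drift, some admissible metric contracts at a rate of order at least $1/\|\Cov(\pi)\|_{\rm op}$. We obtain this only for gradient drifts. In general, Theorem \ref{T3} falls short of it in two respects: \eqref{Vnorm} has a prefactor, and we do not know whether $D^2\le K\|\Cov(\pi)\|_{\rm op}$ for a universal $K$. We also do not know the best constants in Theorem \ref{T2} and in \eqref{cstar}.

\section{Couplings}\label{sec:coup}

\subsection{Reflection coupling}\label{sec:refl}

Let $X$ solve \eqref{sde}. Up to the meeting time $T$, let
$$dY_t=b(Y_t)\,dt+(I-2e_te_t^T)\,dB_t,\qquad e_t=(X_t-Y_t)/r_t,\qquad r_t=|X_t-Y_t|,$$
and set $Y_t=X_t$ afterwards. This defines a coupling of two solutions of \eqref{sde}, see \cite{LR}. For $t<T$, It\^o's formula gives
\begin{equation}\label{dr}
dr_t=\ip{e_t}{b(X_t)-b(Y_t)}\,dt+2\ip{e_t}{dB_t}.
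\end{equation}

\subsection{Synchronous coupling}

Let $b$ be monotone. Then \eqref{sde} can be solved for every continuous driving path $\omega$, and the solution $X_t^x(\omega)$ depends continuously on $\omega$. Differentiating the squared distance of two solutions shows that $t\mapsto|X^x_t-X^y_t|$ is non-increasing. In the same way, for $\eta$ in the Cameron--Martin space,
\begin{equation}\label{CM}
|X^x_t(\omega+\eta)-X^x_t(\omega)|\ \le\ \int_0^t|\dot\eta_s|\,ds\ \le\ \sqrt t\,\|\dot\eta\|_{L^2[0,t]} .
\end{equation}

\subsection{Coupling by change of measure}

Let $G_t$ be the distribution function of $N(0,t)$, and let $A^r=\{z:\dist(z,A)\le r\}$. The first two inequalities below go back to Bakry and Ledoux \cite{BL}, and the third to Wang \cite{W97}. We include a proof, based on the coupling method of \cite{ATW}, because we assume neither reversibility nor smoothness.

\begin{lem}\label{Lgauss}
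Let $b$ be monotone, $t,r>0$ and $x,y\in\R^d$. The measures $p_t(x,\cdot)$ and $p_t(y,\cdot)$ are equivalent. For a Borel set $A$ with $0<p_t(x,A)<1$, the function $u=G_t^{-1}(p_t(\cdot,A))$ satisfies
\begin{equation}\label{BLineq}
|u(x)-u(y)|\le|x-y|\qquad\text{and}\qquad p_t(x,A^r)\ge G_t(u(x)+r).
\end{equation}
For measurable $h\ge0$,
\begin{equation}\label{harnack}
(p_th(y))^2\ \le\ e^{|x-y|^2/t}\,p_t(h^2)(x).
\end{equation}
\end{lem}

\begin{proof}
Let $x\ne y$ and $X=X^x$. For $s<t$, let $Y$ solve
$$dY_s=b(Y_s)\,ds+v_s\,ds+dB_s,\qquad v_s=\frac{X_s-Y_s}{t-s},\qquad Y_0=y.$$
By monotonicity, $\frac d{ds}|X_s-Y_s|^2\le-2|X_s-Y_s|^2/(t-s)$. Hence $|v_s|\le|x-y|/t$, and $Y$ extends continuously to time $t$ with $Y_t=X_t$.

Put $a=|x-y|/\sqrt t$, $N=-\int_0^t\ip{v_s}{dB_s}$ and $[N]=\int_0^t|v_s|^2ds\le a^2$. Girsanov's theorem gives $p_th(y)=E[e^{N-[N]/2}h(X_t)]$, which proves the equivalence. Take a standard normal variable $\xi$ independent of $B$, and let $\zeta=N+\sqrt{a^2-[N]}\,\xi$. For real $\theta$,
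$$E\big[e^{\theta\zeta-\theta^2a^2/2}\,\big|\,B\big]=e^{\theta N-\theta^2[N]/2},$$
and the right-hand side has mean one. Therefore $\zeta\sim N(0,a^2)$, and
$$p_th(y)=E\big[e^{\zeta-a^2/2}\,h(X_t)\big].$$
The Cauchy--Schwarz inequality now gives \eqref{harnack}.

Among all events of probability $G_1(q)$, the integral of $e^{\zeta-a^2/2}$ is largest on $\{\zeta\ge-aq\}$, where it equals $G_1(q+a)$. With $h=1_A$ and $q=u(x)/\sqrt t$ this yields $u(y)\le u(x)+|x-y|$.

Finally, by \eqref{CM}, the event $\{X_t^x\in A^r\}$ contains the enlargement of $\{X^x_t\in A\}$ by the Cameron--Martin ball of radius $r/\sqrt t$. By Borell's isoperimetric inequality \cite{Bor}, enlarging a set of Wiener measure $G_1(q)$ by the Cameron--Martin ball of radius $s$ gives a set of inner measure at least $G_1(q+s)$. This proves the second part of \eqref{BLineq}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Both optimality statements use the following standard observation.

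\begin{lem}\label{Lupper}
Let $(p_t)$ be reversible with respect to $\pi$, and let $\rho$ be an admissible cost that contracts at rate $c$. Then $c\le\gamma$.
\end{lem}

\begin{proof}
Let $h$ be bounded and Lipschitz with $\pi(h)=0$ and $\pi(h^2)=1$. Then $|h(x)-h(y)|\le A\rho(x,y)$ for some $A$, and so $|p_th(x)-p_th(y)|\le Ae^{-ct}\rho(x,y)$. By the spectral theorem and Jensen's inequality,
$$\exp\Big(-\frac t2\int|\nabla h|^2d\pi\Big)\ \le\ \int h\,p_th\,d\pi\ \le\ A\,\|h\|_\infty\,e^{-ct}\iint\rho\,d\pi\,d\pi .$$
Letting $t\to\infty$ gives $c\le\frac12\int|\nabla h|^2d\pi$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:first}}

\begin{proof}[Proof of Theorem \ref{T1}]
Fubini's theorem gives $f(R)=1$. Since $f'(R)=0$, the derivative $f'$ is locally Lipschitz on $(0,\infty)$. For $r\ne R$,
\begin{equation}\label{odef}
2f''(r)+r\kappa(r)f'(r)\ =\ -2\beta\,1_{r<R}.
\end{equation}
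Write $g=g_Q$. If $Q<\infty$, then $g'$ is a positive multiple of $f'e^{-Qr}$, so \eqref{odef} implies
\begin{equation}\label{odeg}
2g''(r)+r\kappa(r)g'(r)+2Qg'(r)\ \le\ 0 .
\end{equation}

Consider the reflection coupling started at $x\ne y$, and let $W_t=V(X_t)+V(Y_t)$. All computations are for $t<T$. It\^o's formula applies to functions with a locally Lipschitz derivative, and $r_t$ spends zero time at $R$ by the occupation formula. By \eqref{dr}, \eqref{odef} and Assumption \ref{A1}, the drift of $f(r_t)$ is at most $-2\beta1_{r_t<R}$. The drift of $W_t$ is at most $2C-\lambda W_t$.

If $Q<\infty$, then
$$d[r,W]_t=2\ip{e_t}{\nabla V(X_t)-\nabla V(Y_t)}\,dt\ \le\ 2QW_t\,dt .$$
By the product rule and \eqref{odeg}, the drift of $g(r_t)W_t$ is therefore at most $g(r_t)(2C-\lambda W_t)$. The same bound holds for $Q=\infty$, because then $g(r_t)=1$.

Since $2C\epsilon=\beta$, the drift of $e^{ct}\rho_Q(X_t,Y_t)$ is at most $e^{ct}$ times
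\begin{equation}\label{total}
-2\beta\,1_{r_t<R}+cf(r_t)+g(r_t)\big(\beta-\epsilon(\lambda-c)W_t\big).
\end{equation}
Recall that $c\le\min\{\beta,\lambda\}$ and $0\le f,g\le1$. If $r_t<R$, then \eqref{total} is at most $-2\beta+c+\beta\le0$. If $r_t>R$, then $f(r_t)=g(r_t)=1$ and $W_t>4C/\lambda$. In this case \eqref{total} is at most
$$c+\beta-2\beta(1-c/\lambda)\ =\ \beta\,\Big(\frac c\beta+\frac{2c}\lambda-1\Big)\ =\ 0 .$$

Let $T_n$ be the first time at which $r_t\le1/n$ or $|X_t|\vee|Y_t|\ge n$. Optional stopping gives
$$e^{ct}E[\rho_Q(X_t,Y_t);\,t<T_n]\ \le\ \rho_Q(x,y).$$
Since $T_n\uparrow T$ and $\rho_Q$ vanishes on the diagonal, $E[\rho_Q(X_t,Y_t)]\le e^{-ct}\rho_Q(x,y)$. Integrating over a coupling of $\mu$ and $\nu$ proves \eqref{contr}.

For \eqref{equiv} it suffices to show $f\le g_Q\le(1+QR)f$. Both $f$ and $g_Q$ are distribution functions on $[0,R]$, and the ratio $g_Q'/f'$ is decreasing. This gives $f\le g_Q$. The numerator of $g_Q(r)$ is at most $f(r)$. Since $f'$ is non-increasing, Chebyshev's integral inequality bounds the denominator from below by
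$R^{-1}\int_0^Re^{-Qs}ds\ge(1+QR)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{The drift.} The function $k(r)=r\kappa(r)$, with $k(0)=0$, is concave, non-decreasing, subadditive and Lipschitz. Put $b_0(x)=\frac12\sgn(x)\,k(2|x|)$. Then $b_0(x)-b_0(y)\le k(x-y)$ for $x>y$. This follows from concavity if $x$ and $y$ have opposite signs, and from subadditivity otherwise.

Choose $0<a<a'<R_0/2$ with $4\beta(2a)\le5\beta(R_0)$. For a large constant $K$, let $b$ be the continuous odd function that equals $b_0$ on $[0,a]$, is affine on $[a,a']$, and equals $-K$ on $[a',\infty)$. As $b-b_0$ is non-increasing, Assumption \ref{A1} holds.

\smallskip
\emph{The Lyapunov function.} Fix a smooth non-decreasing $\psi$ with $\psi=0$ on $[0,a']$ and $\psi=4$ on $[R_0/2,\infty)$. Let $\theta=K-\sqrt{K^2-2\lambda}$, so that $\theta^2/2-K\theta+\lambda=0$, and let
$$V(x)=\tfrac12+\psi(|x|)\,e^{\theta|x|}.$$
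Then $\sup|V'|/V<\infty$, and
$$\gen V+\lambda V\ =\ \tfrac\lambda2+e^{\theta|x|}\Big(\tfrac12\psi''-\sqrt{K^2-2\lambda}\;\psi'\Big)(|x|).$$
Since $\psi'\ge0$, we have $\psi''=0$ wherever $\psi'=0$. By Dini's theorem, the positive part of the bracket tends to zero uniformly as $K\to\infty$. The bracket vanishes for $|x|\ge R_0/2$, and $\theta\to0$. So for large $K$, Assumption \ref{A2} holds with $C=\lambda$. As $V(x)>4$ for $|x|\ge R_0/2$, we have $R\le R_0$.

\smallskip
\emph{The bound $c'\le\lambda$.} Since $\log V$ is Lipschitz, \eqref{class} gives $|V(x)-V(y)|\le A'\rho(x,y)$ for some $A'$. Hence
$$p_tV(x)-p_tV(0)\ \le\ AA'e^{-c't}\,(V(x)+V(0)).$$
For a fixed Brownian path and all large $x$, we have $X_t^x=x-Kt+B_t$. By Fatou's lemma,
$$\liminf_{x\to\infty}\frac{p_tV(x)}{V(x)}\ \ge\ E\big[e^{\theta(B_t-Kt)}\big]\ =\ e^{-\lambda t}.$$
Thus $e^{-\lambda t}\le AA'e^{-c't}$ for all $t$, and $c'\le\lambda$.

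\smallskip
\emph{The bound $c'\le5\beta(R_0)$.} The diffusion is reversible. Its invariant measure is even, with density $Z^{-1}/\varphi(2|x|)$ on $[-a,a]$ for some constant $Z$. The odd function $h(x)=\sgn(x)\,\Phi(2(|x|\wedge a))$ satisfies
$$\frac Z2\int (h')^2\,d\pi=2\Phi(2a),\qquad
Z\Var_\pi(h)\ \ge\ \int_0^{2a}\frac{\Phi^2}{\varphi}\,dr\ \ge\ \frac{\Phi(2a)}{2\beta(2a)}.$$
The last step uses Chebyshev's integral inequality for the increasing functions $\Phi$ and $\Phi/\varphi$. It also uses that the concave function $\Phi$ has average at least $\Phi(2a)/2$ on $[0,2a]$. Hence $\gamma\le4\beta(2a)\le5\beta(R_0)$. By \eqref{class} the cost $\rho$ is admissible, so Lemma \ref{Lupper} gives $c'\le5\beta(R_0)$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:second}}

For a Borel set $A$, let $\pi^+(A)=\liminf_{r\downarrow0}\,(\pi(A^r)-\pi(A))/r$. The main step is the following isoperimetric inequality.

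\begin{lem}\label{Lcheeger}
Under Assumption \ref{A3}, every Borel set $A$ satisfies
$$\pi^+(A)\ \ge\ \frac1{11D}\,\min\{\pi(A),1-\pi(A)\}.$$
\end{lem}

\begin{proof}
Let $\chi=1/(11D)$ and $\ell(v)=\chi\min\{v,1-v\}$. Consider the largest violation
$$\delta\ =\ \sup_A\,\big(\ell(\pi(A))-\pi^+(A)\big)\ \in\ [0,\chi/2].$$
We assume $\delta>0$ and derive a contradiction. Put $t=D^2$ and $G=G_t$.

\smallskip
\emph{Step 1: Reduction to the real line.} Fix $A$ with $0<\pi(A)<1$. By invariance and Lemma \ref{Lgauss}, the function $u=G^{-1}(p_t(\cdot,A))$ is finite and $1$-Lipschitz. Let $\nu$ be its law under $\pi$, and let $F$ be the distribution function of $\nu$. Invariance and \eqref{BLineq} give
$$\pi(A)=\int G\,d\nu,\qquad \pi(A^r)\ge\int G(z+r)\,\nu(dz).$$
By Fubini's theorem and Fatou's lemma,
\begin{equation}\label{oneD}
\pi(A)=\int(1-F)\,G'\,dz,\qquad \pi^+(A)\ \ge\ \int G'\,d\nu .
\end{equation}
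Next we apply the definition of $\delta$ to the sublevel sets of $u$. Since $\{u\le z\}^r\subseteq\{u\le z+r\}$,
$$F'(z)\ \ge\ \pi^+(\{u\le z\})\ \ge\ (\ell(F(z))-\delta)_+\qquad\text{for almost every }z.$$
Therefore $\nu'=\nu-(\ell(F)-\delta)_+\,dz$ is a non-negative measure.

\smallskip
\emph{Step 2: The surplus near the median.} We claim that
\begin{equation}\label{surplus}
\ell(\pi(A))\ \le\ \int\ell(F)\,G'\,dz+\int G'\,d\nu' .
\end{equation}
Both sides depend only on $\nu$. They do not change when $\nu$ is reflected at the origin, which replaces $\int G\,d\nu$ by $1-\int G\,d\nu$. The reflected measure is the law of the $1$-Lipschitz function $-u$. So we may assume that $\nu$ has a median $z_0\le0$.

On $[z_0,\infty)$ we have $\chi(1-F)=\ell(F)$. Thus \eqref{oneD} gives
$$\ell(\pi(A))\ \le\ \chi\int(1-F)\,G'\,dz\ \le\ \chi\,G(z_0)+\int\ell(F)\,G'\,dz .$$
Since $z_0\le0$,
$$\chi\,G(z_0)\ \le\ \chi\,G'(z_0)\int_0^\infty e^{-s^2/(2t)}\,ds\ \le\ \frac{1.26}{11}\,G'(z_0)\ \le\ 0.12\,G'(z_0).$$

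On the other hand, $\nu([z_0,z_0+D])\ge1/4$. Otherwise $\nu((z_0+D,\infty))>1/4$. For some $s>D$, the sets $\{u\le z_0\}$ and $\{u\ge z_0+s\}$ would then both have mass at least $1/4$ and lie at distance at least $s$, contradicting the definition of $D$. As $\ell\le\chi/2$, it follows that
$$\nu'([z_0,z_0+D])\ \ge\ \frac14-\frac1{22}\ =\ \frac9{44}.$$
On this interval $G'\ge e^{-1/2}G'(z_0)$, again because $z_0\le0$. Hence
$$\int G'\,d\nu'\ \ge\ \frac9{44}\,e^{-1/2}\,G'(z_0)\ \ge\ 0.12\,G'(z_0),$$
and \eqref{surplus} follows.

\smallskip
\emph{Step 3: A strict gain from the tails.} By \eqref{oneD}, \eqref{surplus} and the definition of $\nu'$,
\begin{equation}\label{gain}
\ell(\pi(A))-\pi^+(A)\ \le\ \int\min\{\ell(F),\delta\}\,G'\,dz .
\end{equation}
Choose a ball of $\pi$-measure at least $1-\delta/(2\chi)$. Its radius $\varrho$ does not depend on $A$. The function $u$ maps the ball into a closed interval of length $2\varrho$, and outside this interval $\ell(F)\le\delta/2$. The $N(0,t)$-measure of the interval is at most $q=2G(\varrho)-1<1$. So the right-hand side of \eqref{gain} is at most $\delta(1+q)/2$.

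For sets of measure $0$ or $1$, the left-hand side of \eqref{gain} is non-positive. Taking the supremum over $A$ gives $\delta\le\delta(1+q)/2<\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Cheeger's inequality states that a bound $\pi^+(A)\ge\chi\min\{\pi(A),1-\pi(A)\}$ for all Borel sets implies $\Var_\pi(h)\le4\chi^{-2}\int|\nabla h|^2d\pi$ for Lipschitz $h$, see \cite{BH,Mil}. Thus Lemma \ref{Lcheeger} gives $\gamma\ge\chi^2/8=1/(968D^2)$.

Let $A,A'$ have mass at least $1/4$ and distance $s>0$, and put $h=s\wedge\dist(\cdot,A)$. Then $s^2/8\le\Var_\pi(h)\le\tr\Cov(\pi)$. Also $\int|\nabla h|^2d\pi\le1/2$, because $\nabla h=0$ almost everywhere on $A\cup A'$. This proves $D^2\le8\tr\Cov(\pi)$ and $\gamma\le2/D^2$.

Now let $h$ be bounded and Lipschitz. By synchronous coupling, $p_th$ is Lipschitz with the same constant. By interior parabolic regularity, it solves the backward equation classically for $t>0$. It\^o's formula gives $h(X_t)=p_th(X_0)+\int_0^t\ip{\nabla p_{t-s}h(X_s)}{dB_s}$. With $X_0\sim\pi$ we obtain
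$$\Var_\pi(h)\ =\ \Var_\pi(p_th)+\int_0^t\!\int|\nabla p_sh|^2\,d\pi\,ds .$$
Hence $\frac d{dt}\Var_\pi(p_th)\le-2\gamma\Var_\pi(p_th)$ for almost every $t$. The variance decay follows, and it extends to $L^2(\pi)$ by density.

\smallskip
(ii) If $A,A'$ are disjoint and have mass at least $1/4$, then
$$\inf_AV+\inf_{A'}V\ \le\ 4\pi(V)\ \le\ 4C/\lambda .$$
The infima are attained on the closures, so $\dist(A,A')\le R$. Thus $D\le R$.

Exchanging $x$ and $y$ in \eqref{harnack} and integrating over $y$ gives, for $s>0$,
\begin{equation}\label{L2point}
|p_sh(x)|\ \le\ \|h\|_{L^2(\pi)}\,\Big(\int e^{-|x-y|^2/s}\,\pi(dy)\Big)^{-1/2}.
\end{equation}
The set $\mathcal K=\{V\le2C/\lambda\}$ has diameter at most $R$ and mass at least $1/2$. Let $\eta^x_t=p_t(x,\cdot)-\pi$, $\Lambda=e^{R\sqrt{2c}}$ and $s=R/\sqrt{2c}$. For $x\in\mathcal K$, $t\ge s$ and $|h|\le1$, we apply \eqref{L2point} to $p_{t-s}h-\pi(h)$ and use part (i):
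$$|\eta^x_t(h)|\ \le\ \sqrt2\,e^{R^2/(2s)}e^{-c(t-s)}\ =\ \sqrt2\,\Lambda e^{-ct}.$$
For $t\le s$ we have $\Lambda e^{-ct}\ge1$. So $\|\eta_t^x\|_1\le2\Lambda e^{-ct}$ for all $x\in\mathcal K$ and $t\ge0$.

Outside $\mathcal K$ we have $\gen V\le-\lambda V/2$. By optional stopping, the hitting time $\tau$ of $\mathcal K$ satisfies
$$E_x[e^{\lambda\tau/2}]\ \le\ \max\{1,\lambda V(x)/(2C)\}\ \le\ \bar V(x).$$
The strong Markov property then gives, for all $x$,
\begin{equation}\label{TV}
\|\eta^x_t\|_1\ \le\ E_x[2\Lambda e^{-c(t-\tau)};\,\tau\le t]+2P_x[\tau>t]\ \le\ 2\Lambda\,\bar V(x)\,e^{-ct}.
\end{equation}

It remains to restore the weight. From $\gen\bar V\le2\lambda-\lambda\bar V$ we get $p_r\bar V\le e^{-\lambda r}\bar V+2\lambda r$, and so
$$\|\eta^x_{t+r}\|_{\bar V}\ \le\ e^{-\lambda r}\|\eta^x_t\|_{\bar V}+2\lambda r\,\|\eta^x_t\|_1 .$$
We iterate this inequality, insert \eqref{TV}, and let the step size $r$ tend to zero. Using $\|\eta_0^x\|_{\bar V}\le\bar V(x)+2\le3\bar V(x)$ and $c\le\lambda/2$, we find
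$$\|\eta^x_t\|_{\bar V}\ \le\ \bar V(x)\Big(3e^{-\lambda t}+4\lambda\Lambda\int_0^te^{-\lambda(t-r)-cr}\,dr\Big)\ \le\ 11\,\Lambda\,\bar V(x)\,e^{-ct}.$$
Since $\mu p_t-\nu p_t=\int\eta^x_t\,(\mu-\nu)(dx)$, this proves \eqref{Vnorm}.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:third}}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T3}, $\gamma>0$. In Steps 1 to 3 we assume that $U$ is smooth and that $H=\frac12\nabla^2U\ge0$ is bounded. The Jacobian $J_t=\nabla_xX^x_t$ then solves $\dot J_t=-H(X^x_t)J_t$, $J_0=I$, and $\|J_t\|_{\rm op}\le1$. Below, $\|\cdot\|$ is the $L^2(\pi)$ norm, and $|\cdot|$ is the Hilbert--Schmidt norm for matrices.

For vector fields $w$ and matrix fields $S$, let
$$P^{(1)}_tw(x)=E[J_t^Tw(X^x_t)],\qquad P^{(2)}_tS(x)=E[J_t^TS(X^x_t)J_t].$$
By the Feynman--Kac formula, these are the semigroups generated by $w\mapsto\gen w-Hw$ and $S\mapsto\gen S-HS-SH$. Both generators are bounded symmetric perturbations of $\gen$ acting componentwise. They are therefore self-adjoint in $L^2(\pi)$, with quadratic forms
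\begin{align*}
\mathcal E_1(w)&=\int\Big(\tfrac12|\nabla w|^2+\ip w{Hw}\Big)\,d\pi,\\
\mathcal E_2(S)&=\int\Big(\tfrac12|\nabla S|^2+\tr(S^THS)+\tr(SHS^T)\Big)\,d\pi,
\end{align*}
defined on fields with components in $H^1(\pi)$.

\smallskip
\emph{Step 1: Vector fields.} We show that
\begin{equation}\label{oneform}
\mathcal E_1(w)\ \ge\ \gamma\,\|w\|^2\qquad\text{for all }w.
\end{equation}
Let $\mathcal G$ be the $L^2(\pi)$-closure of the gradients of Lipschitz $C^1$ functions. For such a function $h$, the chain rule gives $P^{(1)}_t\nabla h=\nabla p_th$. So $\mathcal G$ is invariant under $P_t^{(1)}$, and by self-adjointness so is $\mathcal G^\perp$. On $\mathcal G$, the spectral theorem for $\gen$ gives $\|\nabla p_th\|\le e^{-\gamma t}\|\nabla h\|$.

Constant fields are gradients, so every field in $\mathcal G^\perp$ has mean zero. On $\mathcal G^\perp$, inequality \eqref{oneform} therefore follows from $H\ge0$ and the Poincar\'e inequality for each component. Thus $P^{(1)}_t$ has norm at most $e^{-\gamma t}$ on both invariant subspaces, and hence on the whole space. This is equivalent to \eqref{oneform}.

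\smallskip
\emph{Step 2: Matrix fields.} We drop the non-negative term $\tr(SHS^T)$ from $\mathcal E_2$ and apply \eqref{oneform} to each column of $S$. This gives $\mathcal E_2(S)\ge\gamma\|S\|^2$. In particular, $S_t=P^{(2)}_tI=E[J_t^TJ_t]$ satisfies
\begin{equation}\label{St}
\|S_t\|\ \le\ \sqrt d\,e^{-\gamma t}.
\end{equation}

\emph{Step 3: A pointwise bound.} Let $v$ be a unit vector and $0<s\le t$. We use the Markov property, the bound $|J_sv|\le1$, and then \eqref{L2point} with Jensen's inequality and \eqref{St}:
$$E|J_tv|^2\ =\ E\ip{J_sv}{S_{t-s}(X_s^x)J_sv}\ \le\ p_s|S_{t-s}|(x)\ \le\ \sqrt d\,\exp\Big(\frac{m(x)^2}{2s}-\gamma(t-s)\Big).$$
The choice $s=m(x)/\sqrt{2\gamma}$ gives
$$E|J_tv|^2\ \le\ \sqrt d\,\exp\big(\sqrt{2\gamma}\,m(x)-\gamma t\big).$$
For $t<s$ this bound is trivial, since its right-hand side is at least $1$. The function $m$ is convex, so its maximum on the segment $[x,y]$ is attained at an endpoint. Integrating the Jacobian along the segment proves \eqref{sync}. Note that Steps 1 to 3 remain valid if $\gamma$ is replaced by any smaller positive number.

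\smallskip
\emph{Step 4: Approximation.} For general $U$, let $e^{-U_\varepsilon}$ be the density of $\pi*N(0,\varepsilon I)$. Then $U_\varepsilon$ is smooth, it is convex by Pr\'ekopa's theorem, and $\nabla^2U_\varepsilon\le I/\varepsilon$. Poincar\'e constants are subadditive under convolution, so the corresponding gap is at least $\gamma/(1+2\gamma\varepsilon)$. Also $m_\varepsilon^2=m^2+d\varepsilon$.

The convex functions $U_\varepsilon$ converge pointwise to the differentiable function $U$. Hence $b_\varepsilon=-\frac12\nabla U_\varepsilon\to b$ locally uniformly. Since $b_\varepsilon$ is monotone, the corresponding solutions satisfy
$$|X^{\varepsilon,x}_t-X^x_t|\ \le\ \int_0^t|b_\varepsilon-b|(X^x_s)\,ds\ \longrightarrow\ 0 .$$
By Fatou's lemma, \eqref{sync} holds for $U$.

\smallskip
\emph{Step 5: The metric.} Fix $x,y$. Let $n(t)=E|X^x_t-X^y_t|^2$ and $t_0=\gamma^{-1}\log M(x,y)$. By \eqref{sync}, $n(t)\le n(0)e^{-\gamma(t-t_0)_+}$. Therefore
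$$d_c(x,y)^2\ \le\ n(0)\,e^{2ct_0}\,\frac{\gamma}{\gamma-2c},$$
which gives \eqref{dcbound}. The triangle inequality holds because $d_c(x,y)$ is a Hilbert norm of $X^x-X^y$.

The Poincar\'e inequality implies $\int e^{\theta h}d\pi<\infty$ for every $1$-Lipschitz $h$ and $0<\theta<2\sqrt{2\gamma}$, see \cite[Section 4.4]{BGL}. Applying this to $h=m$ and using \eqref{dcbound}, we see that $d_c$ is admissible.

Since $n$ is non-increasing,
$$e^{2cs}n(s)\ \le\ n(0)+2c\int_0^se^{2ct}n(t)\,dt .$$
Together with the Markov property of the pair $(X^x,X^y)$, this gives
$$e^{2cs}\,E\big[d_c(X^x_s,X^y_s)^2\big]\ =\ e^{2cs}n(s)+2c\int_s^\infty e^{2ct}n(t)\,dt\ \le\ d_c(x,y)^2 .$$
Integrating over a coupling of $\mu$ and $\nu$ shows that $d_c^2$ contracts at rate $2c$. By the Cauchy--Schwarz inequality, $E[d_c(X^x_s,X^y_s)]\le e^{-cs}d_c(x,y)$, so $d_c$ contracts at rate $c$. Hence $c^*\ge\gamma/2$, and Lemma \ref{Lupper} gives $c^*\le\gamma$.
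\end{proof}

\end{document}
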